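\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Tam}{\preccurlyeq}
\newcommand{\In}{\sqsubseteq}
\newcommand{\Cube}{\mathbb{H}}

\title{A short proof that balanced binary trees are\\
closed by interval in the Tamari lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Giraudo proved that a binary tree lying between two balanced trees in
    the Tamari lattice is itself balanced. We give a short proof of this
    theorem. It rests on one observation: the imbalance value of a node is
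    weakly increasing along the Tamari order, provided that one compares only
    trees in which both subtrees of this node are balanced. We also recover
    the fact that the intervals with balanced endpoints are hypercubes.

    \medskip
    \noindent\textbf{R\'esum\'e.}
    Giraudo a \'etabli qu'un arbre binaire compris entre deux arbres
    \'equilibr\'es dans le treillis de Tamari est lui-m\^eme \'equilibr\'e.
    Nous en donnons une preuve courte, fond\'ee sur une propri\'et\'e de
    monotonie du d\'es\'equilibre d'un n\oe ud. Nous retrouvons aussi le fait
    que les intervalles \`a bornes \'equilibr\'ees sont des hypercubes.
\end{abstract}

\section{Introduction}

A binary tree is balanced when the two subtrees of each of its nodes have
heights differing by at most one. Adelson-Velsky and Landis~\cite{AVL62}
introduced these trees to keep searches in an ordered set fast, and they used
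rotations to restore the balance after an update. Rotations, when allowed in
one direction only, also generate a partial order on the trees of a given
size. This order is the Tamari lattice~\cite{Tam62, HT72}.

Giraudo~\cite{Gir10} discovered that the two notions fit together: an
interval of the Tamari lattice whose endpoints are balanced contains only
balanced trees. His proof first sorts the rotations of a balanced tree into
nine types. It then encodes the heights of certain subtrees by a word, and
singles out the \emph{admissible} words by means of a rewriting rule. Finally,
it shows that an unbalancing rotation creates a four-part invariant, and
checks, according to the position of the next rotation, that this invariant
is never lost. Admissible words are also used in the extended
version~\cite{Gir12}, and we know of no other approach to the theorem.

The purpose of this paper is to prove the theorem without following an
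invariant from rotation to rotation. Instead, we fix a node and compare its
subtrees in two comparable trees directly. A short induction shows that a
balanced subtree of one of the trees is at most as high as any subtree of the
other which contains its nodes. Applied to a lowest unbalanced node of a tree
$T$ lying between two balanced trees $T_0$ and $T_1$, this traps its imbalance
value in $T$ between its imbalance values in $T_0$ and in $T_1$, which is absurd.

The only property of the Tamari order needed for this is that right subtrees
gain nodes and left subtrees lose nodes. It is classical: it underlies the
bracket vectors of Huang and Tamari~\cite{HT72}, the weight sequences of
Pallo~\cite{Pal86} and the interval-posets of Ch\^atel and Pons~\cite{CP15}.
We include its proof, so that no outside result is used. The idea of looking
at an unbalanced node whose two subtrees are balanced is already
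in~\cite{Gir10}. The new step is Lemma~\ref{lem:height}.

The paper has three further sections. Section~\ref{sec:prelim} fixes the
notation. Section~\ref{sec:closure} contains the whole proof of the closure
theorem. In Section~\ref{sec:shape}, we use the same tools to reprove a second
result of~\cite{Gir10}, which identifies these intervals with hypercubes.

\section{Preliminaries} \label{sec:prelim}

\subsection{Binary trees}

A \emph{tree} is either a leaf $\bot$, which has no node, or a tree
$L \wedge R$ made of a root node, a left subtree $L$ and a right subtree $R$.
A \emph{subtree} always consists of a node or a leaf together with all its
descendants. The \emph{height} is defined by $\Ht(\bot) = 0$ and
$\Ht(L \wedge R) = 1 + \max\{\Ht(L), \Ht(R)\}$.

We name the nodes of a tree $T$ with $n$ nodes $1, \ldots, n$ in infix order
(left subtree, root, right subtree), and we write $L_T(x)$ and $R_T(x)$ for the
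left and right subtrees of the node $x$. Thus, among the nodes of the subtree
of root $x$, those smaller than $x$ are the nodes of $L_T(x)$ and those greater
than $x$ are the nodes of $R_T(x)$.

Two trees $T$ and $T'$ with $n$ nodes now have the same set of nodes. If $S$ is
a subtree of $T$ and $S'$ is a subtree of $T'$, we write $S \In S'$ when every
node of $S$ is a node of $S'$. This notation says nothing about the shapes of
$S$ and $S'$.

\subsection{Balanced trees}

\begin{definition}
    The \emph{imbalance value} of a node $x$ in a tree $T$ is
    \begin{equation}
        \gamma_T(x) = \Ht(R_T(x)) - \Ht(L_T(x)).
    \end{equation}
    The tree $T$ is \emph{balanced} if $|\gamma_T(x)| \leq 1$ for each of its
    nodes $x$.
\end{definition}

The subtrees of a balanced tree are balanced, and if $S = L \wedge R$ is
balanced, then
\begin{equation} \label{eq:two}
    \Ht(L) \geq \Ht(S) - 2 \qquad \text{and} \qquad \Ht(R) \geq \Ht(S) - 2.
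\end{equation}

\subsection{The Tamari lattice}

\begin{definition}
    A \emph{rotation} of \emph{root} $v$ replaces a subtree
    $(A \wedge B) \wedge C$ of root $v$ by $A \wedge (B \wedge C)$ (see
    Figure~\ref{fig:rotation}). The \emph{Tamari order} is defined by
    $T \Tam T'$ if some sequence of rotations, possibly empty, leads from $T$
    to $T'$.
\end{definition}

\begin{figure}[ht]
    \centering
    \begin{tikzpicture}[scale=.75,
        nd/.style={circle, draw, inner sep=0pt, minimum size=6mm},
        st/.style={rectangle, draw, inner sep=0pt, minimum size=6mm}]
        \node[nd] (v) at (2,2) {$v$};
        \node[nd] (u) at (1,1) {$u$};
        \node[st] (A) at (0,0) {$A$};
        \node[st] (B) at (2,0) {$B$};
        \node[st] (C) at (3,1) {$C$};
        \draw (v)--(u) (v)--(C) (u)--(A) (u)--(B);
        \draw[->, thick] (4.3,1)--(5.7,1);
        \node[nd] (u2) at (8,2) {$u$};
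        \node[nd] (v2) at (9,1) {$v$};
        \node[st] (A2) at (7,1) {$A$};
        \node[st] (B2) at (8,0) {$B$};
        \node[st] (C2) at (10,0) {$C$};
        \draw (u2)--(A2) (u2)--(v2) (v2)--(B2) (v2)--(C2);
    \end{tikzpicture}
    \caption{A rotation. The infix order $A, u, B, v, C$ is preserved, so each
    node keeps its name.}
    \label{fig:rotation}
\end{figure}

Two trees are \emph{comparable} if $T \Tam T'$ or $T' \Tam T$. The
\emph{interval} $[T_0, T_1]$ is the set of trees $T$ such that
$T_0 \Tam T \Tam T_1$.

\section{Closure by interval} \label{sec:closure}

\subsection{Subtrees of comparable trees}

\begin{lemma} \label{lem:nodes}
    If $T \Tam T'$, then $R_T(x) \In R_{T'}(x)$ and $L_{T'}(x) \In L_T(x)$ for
    every node $x$.
\end{lemma}
\begin{proof}
    It is enough to consider one rotation, as in Figure~\ref{fig:rotation}.
    The right subtree of $u$ grows from $B$ to $B \wedge C$, and the left
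    subtree of $v$ shrinks from $A \wedge B$ to $B$. All the other left and
    right subtrees keep their sets of nodes.
\end{proof}

\begin{lemma} \label{lem:height}
    Let $T$ and $T'$ be comparable trees, $S$ a balanced subtree of $T$, and
    $S'$ any subtree of $T'$. If $S \In S'$, then $\Ht(S) \leq \Ht(S')$.
\end{lemma}
\begin{proof}
    We use induction on the number of nodes of $S$, the case $S = \bot$ being
    trivial. Let $x$ be the root of $S = L \wedge R$. It is a node of $S'$; let
    $L'$ and $R'$ be its left and right subtrees there.

    If $x$ is the root of $S'$, the infix order gives $L \In L'$ and
    $R \In R'$. By induction, $\Ht(L) \leq \Ht(L')$ and $\Ht(R) \leq \Ht(R')$,
    so that $\Ht(S) \leq \Ht(S')$.

    Otherwise, $L'$ and $R'$ hang at least two levels below the root of $S'$.
    Since $T$ and $T'$ are comparable, Lemma~\ref{lem:nodes} gives
    $L \In L'$ or $R \In R'$, whence $\Ht(L) \leq \Ht(L')$ or
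    $\Ht(R) \leq \Ht(R')$ by induction. Therefore, by~\eqref{eq:two},
    \[
        \Ht(S') \geq 2 + \max\{\Ht(L'), \Ht(R')\}
                \geq 2 + \min\{\Ht(L), \Ht(R)\} \geq \Ht(S). \qedhere
    \]
\end{proof}

Combining the two lemmas, we obtain the following: if $T \Tam T'$ and the
subtrees of a node $x$ are balanced in both $T$ and $T'$, then
$\Ht(R_T(x)) \leq \Ht(R_{T'}(x))$ and $\Ht(L_{T'}(x)) \leq \Ht(L_T(x))$, and
hence
\begin{equation} \label{eq:monotone}
    \gamma_T(x) \leq \gamma_{T'}(x).
\end{equation}

\subsection{The main result}

\begin{theorem}[Giraudo~\cite{Gir10}] \label{thm:closure}
    If $T_0 \Tam T_1$ are balanced trees, then every tree of $[T_0, T_1]$ is
    balanced.
\end{theorem}
\begin{proof}
    Suppose that $T \in [T_0, T_1]$ is not balanced, and let $x$ be a node of
    greatest depth in $T$ among those with $|\gamma_T(x)| \geq 2$. The two
    subtrees of $x$ are balanced in $T$, by this choice, and they are also
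    balanced in $T_0$ and in $T_1$. So~\eqref{eq:monotone} applies twice and
    gives
    \[
        -1 \leq \gamma_{T_0}(x) \leq \gamma_T(x) \leq \gamma_{T_1}(x) \leq 1,
    \]
    a contradiction.
\end{proof}

In particular, if a rotation turns a balanced tree $T_0$ into an unbalanced
tree $T$, then no tree $T_1$ with $T \Tam T_1$ is balanced, because $T$ belongs
to $[T_0, T_1]$. This is the second form in which the theorem is stated
in~\cite{Gir10}.

\begin{remark}
    The inequality~\eqref{eq:monotone} fails without the assumption on the
    subtrees of $x$. For instance, one rotation leads from
    $\bot \wedge (((\bot \wedge \bot) \wedge \bot) \wedge \bot)$ to
    $\bot \wedge ((\bot \wedge \bot) \wedge (\bot \wedge \bot))$, and it lowers
    the imbalance value of the root from $3$ to $2$.
\end{remark}

\section{The shape of the intervals} \label{sec:shape}

\subsection{Roots of comparable balanced trees}

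\begin{lemma} \label{lem:roots}
    Let $T \Tam T'$ be balanced trees with respective roots $y$ and $x$, where
    $x \neq y$. Then $x < y$, the node $x$ is the left child of $y$ in $T$, and
    the node $y$ is the right child of $x$ in $T'$.
\end{lemma}
\begin{proof}
    The root $x$ of $T'$ is not in $R_{T'}(y)$. By Lemma~\ref{lem:nodes}, it is
    not in $R_T(y)$ either, so $x < y$. By Lemma~\ref{lem:height}, applied in
    both directions, $T$ and $T'$ have the same height $h$.
    Lemmas~\ref{lem:nodes} and~\ref{lem:height} and the
    inequalities~\eqref{eq:two} now give
    \[
        \Ht(L_T(x)) \geq \Ht(L_{T'}(x)) \geq h - 2
        \qquad \text{and} \qquad
        \Ht(R_{T'}(y)) \geq \Ht(R_T(y)) \geq h - 2.
    \]
    Hence the subtree of root $x$ in $T$ and the subtree of root $y$ in $T'$
    have height at least $h - 1$. It follows that $x$ is a child of the root in
    $T$ and that $y$ is a child of the root in $T'$. The inequality $x < y$
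    determines the sides.
\end{proof}

\subsection{Isomorphism with hypercubes}

The \emph{hypercube} $\Cube_k$ is the set $\{0, 1\}^k$ ordered componentwise.
A product of hypercubes is a hypercube.

\begin{theorem}[Giraudo~\cite{Gir10}] \label{thm:cube}
    If $T_0 \Tam T_1$ are balanced trees, then the poset $[T_0, T_1]$ is
    isomorphic to $\Cube_k$ for some $k \geq 0$.
\end{theorem}
\begin{proof}
    We use induction on the number $n$ of nodes, the case $n = 0$ being trivial.
    Let $I = [T_0, T_1]$, and let $y$ and $x$ be the roots of $T_0$ and $T_1$.
    By Theorem~\ref{thm:closure}, Lemma~\ref{lem:roots} is available for all
    the trees of $I$. Note also that a sequence of rotations between two trees
    of $I$ stays in $I$.

    Assume first that $x = y$, and write $T_i = L_i \wedge R_i$. By
    Lemma~\ref{lem:roots}, the root weakly decreases along the order, so all
    the trees of $I$ have root $y$. A rotation between two of them thus takes
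    place inside the left or the right subtree. Hence
    $L \wedge R \mapsto (L, R)$ is an isomorphism from $I$ onto
    $[L_0, L_1] \times [R_0, R_1]$, and we conclude by induction.

    Assume now that $x \neq y$, so that $x$ is the left child of $y$ in $T_0$.
    Let $T \in I$. If the root of $T$ is $y$, then Lemma~\ref{lem:roots} for
    $T \Tam T_1$ shows that its left child is $x$. If not, the same lemma for
    $T_0 \Tam T$ shows that the root of $T$ is $x$ and that its right child is
    $y$. Thus
    \[
        T = (A \wedge B) \wedge C \qquad \text{or} \qquad
        T = A \wedge (B \wedge C),
    \]
    where $A$, $B$ and $C$ carry respectively the nodes smaller than $x$,
    strictly between $x$ and $y$, and greater than $y$. Encode $T$ by
    $(A, B, C, \varepsilon)$, with $\varepsilon = 0$ for the first form and
    $\varepsilon = 1$ for the second. The codes of $T_0$ and $T_1$ can be
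    written $(A_0, B_0, C_0, 0)$ and $(A_1, B_1, C_1, 1)$.

    A rotation between two trees of $I$ either takes place inside $A$, $B$ or
    $C$, or only changes $\varepsilon$ from $0$ to $1$: any other rotation would
    separate $x$ and $y$, which are joined by an edge in all the trees of $I$.
    The encoding is therefore an order-preserving injection
    \begin{equation}
        I \longrightarrow
        [A_0, A_1] \times [B_0, B_1] \times [C_0, C_1] \times \Cube_1.
    \end{equation}
    Conversely, a componentwise inequality between two codes yields a sequence
    of rotations between the corresponding trees. So the encoding is onto and
    its inverse preserves the order. The first three factors are intervals with
    balanced endpoints having fewer than $n$ nodes, and we conclude by induction.
\end{proof}

\end{document}
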